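\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\emb}{\hookrightarrow}

\begin{document}
\title{A short proof of the Lipschitz embedding theorem\\ for random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the general embedding theorem of Basu
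and Sly. That theorem implies that an i.i.d.\ Bernoulli sequence has an
increasing Lipschitz embedding into an independent copy, that two independent
Poisson processes on $\R$ are roughly isometric, and that sparse random binary
sequences are compatible in Winkler's sense. Our multi-scale argument treats
the defects of only one of the two sequences at each scale, and it propagates a
single moment bound. It needs no partition of the sequences into blocks of
random length and no case analysis of such blocks.
\end{abstract}

\section{Introduction}\label{s:intro}

Several questions that go back to Winkler ask whether two random sequences can
be lined up against each other by someone who sees both in advance
(see~\cite{Grimmett,Winkler}). They are oriented percolation problems in which
all the randomness lies on the two axes, so that one unusual stretch of a
sequence obstructs an entire row or column. Grimmett, Liggett and
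Richthammer~\cite{GLR} asked whether one sequence of coin tosses occurs inside
another with bounded gaps. Basu and Sly~\cite{BS} and, independently,
G\'acs~\cite{Gacs15} showed that it does.

\begin{maintheorem}\label{t:embed}
Let $\{X_i\}_{i\in\Z}$ and $\{Y_i\}_{i\in\Z}$ be independent sequences of
i.i.d.\ $\mathrm{Ber}(\frac12)$ variables. If $M$ is large enough, then almost
surely there is a map $\phi:\Z\to\Z$ with $X_i=Y_{\phi(i)}$ and
$1\le\phi(i)-\phi(i-1)\le M$ for every $i$.
\end{maintheorem}

We also obtain the one-sided form asked for in~\cite{GLR}, in which
$\phi(0)=0$ and the conclusion holds with positive probability.

A second problem of this kind concerns the coarse geometry of random subsets of
the line.

\begin{definition}
A map $T$ from one metric space to another is an \emph{$(M,D,C)$-rough
isometry} if every point of the target lies within distance $C$ of some image
point and, for all $p,q$,
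\[
M^{-1}d(p,q)-D\le d(T(p),T(q))\le M\,d(p,q)+D .
\]
\end{definition}

Szegedy asked whether two independent Poisson processes are roughly isometric.
Peled~\cite{Peled} obtained bounds on long finite intervals, and the question
was settled in~\cite{BS}.

\begin{maintheorem}\label{t:poisson}
For two independent Poisson processes on $\R$ there are constants $(M,D,C)$
such that, almost surely, there is a nondecreasing $(M,D,C)$-rough isometry
from the first to the second.
\end{maintheorem}

Finally, two binary sequences are \emph{compatible} if zeros can be deleted
from each so that the remaining sequences never have a $1$ at the same index.
The next theorem is due to G\'acs~\cite{Gacs04} and was reproved in~\cite{BS}.

\begin{maintheorem}\label{t:compatible}
If $q>0$ is small enough, two independent i.i.d.\ $\mathrm{Ber}(q)$ sequences
indexed by $\N$ are compatible with positive probability.
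\end{maintheorem}

Basu and Sly derive all three statements from one general theorem. The purpose
of this paper is to give a short proof of that theorem, in a slightly stronger
form. We use no result from earlier work on these problems.

\medskip
\noindent{\bf Earlier Proofs.}
The argument of~\cite{BS} cuts both sequences into blocks of random length at
every scale. It needs a recursive estimate on those lengths, three classes of
mappings between partitions, and a tail estimate in five cases. The argument
of~\cite{Gacs15} rests on the two-dimensional system of walls, holes and traps
built in~\cite{Gacs11}. A further proof, by Sidoravicius, is reported
in~\cite{BS}; we have not seen it.

We borrow ideas from both published proofs. From~\cite{BS} come the abstract
setting, the doubly exponential scales, and the principle of measuring an
obstacle only by its probability of embedding in a random word. So do the use
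of well-behaved margins to try many shifts of an obstacle, and the union bound
over all mild obstacles. From~\cite{Gacs11,Gacs15} comes the description of the
environment by forbidden intervals and clean endpoints, with the absence of
suitable holes counted as an obstacle at the next scale. Weights that accumulate
over nearby obstacles, and are discounted when there is room around them, are
akin to the ranks of G\'acs and to the difficulties that Hil\'ario, S\'a,
Sanchis and Teixeira~\cite{HSST} use for stretched lattices.

The simplification has three sources. The two sequences are treated at
alternate scales, so that we never steer around obstacles of both at once.
Obstacles are compared with random words of the same length, so that no random
lengths need to be matched. And one weight records both the length and the
difficulty of an obstacle, so that one inequality replaces the case analysis.

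\subsection{General Theorem}

Let $\X=(X_1,X_2,\ldots)$ and $\Y=(Y_1,Y_2,\ldots)$ be independent sequences,
each i.i.d., with values in two finite or countable alphabets. The letters of
each alphabet are numbered $1,2,\ldots$, and we call the number of a letter its
\emph{index}. We are given a relation between the two alphabets. In each
alphabet some letters are declared \emph{good} and the others \emph{bad}, and
every good $\X$-letter is related to every good $\Y$-letter.

\subsubsection{Definitions}

We write $|x|$ for the length of a word $x$, and put
$X_{[n]}=(X_1,\ldots,X_n)$ and $Y_{[n]}=(Y_1,\ldots,Y_n)$. Fix an integer
$\rho\ge1$.

\begin{definition}\label{d:match}
A \emph{step} is a pair $(x,y)$ of an $\X$-word and a $\Y$-word such that either
\begin{enumerate}
\item[(a)] $x$ and $y$ are single letters and are related, or
\item[(b)] $x$ and $y$ consist of good letters and $\{|x|,|y|\}=\{\rho,\rho+1\}$.
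\end{enumerate}
Two finite words, or two infinite sequences, \emph{match}, written $x\emb y$, if
they can be written as concatenations $x=x^1x^2\cdots$ and $y=y^1y^2\cdots$ in
which every $(x^i,y^i)$ is a step. Two empty words match.
\end{definition}

Matchings can be concatenated, and the definition treats the two sides alike.

\begin{definition}
The \emph{embedding probability} of an $\X$-word $x$ is
$S(x)=\P(x\emb Y_{[|x|]})$. That of a $\Y$-word $y$ is
$S(y)=\P(X_{[|y|]}\emb y)$.
\end{definition}

\subsubsection{General Theorem}

\begin{maintheorem}[General Theorem]\label{t:general}
Let $m=10^4$ and let $L_0$ be an integer that is large enough in terms of
$\rho$ alone. Suppose that, both for $Z=X_1$ and for $Z=Y_1$,
\begin{align}
\P(Z\text{ has index}>t)&\le 1/t\qquad\text{for all integers }t\ge 2^{L_0},\label{e:index}\\
\E\big[S(Z)^{-m};\,Z\text{ is bad}\big]&\le L_0^{-301}.\label{e:moment}
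\end{align}
Then $\P(\X\emb\Y)\ge 1-6/L_0$.
\end{maintheorem}

In~\cite{BS} the conclusion is that $\X$ \emph{$R$-embeds} in $\Y$. This is
defined like $\X\emb\Y$, except that in a step of type (b) one word has length
$2R$ and the other may have any length from $1$ to $3R^2$. The general theorem
of~\cite{BS} states that the following holds for some choice of
$\beta,\delta,m',R$.

\begin{corollary}\label{c:BS}
Let $\beta,\delta>0$, let $m'\ge10^4$, and let $R\ge1$ be an integer. For all
large $\Lambda$ the following is true. Suppose that, for $Z=X_1$ and for $Z=Y_1$,
\[
\P(Z\text{ has index}>t)\le 1/t,\qquad
\P(S(Z)\le p)\le p^{m'+1}\Lambda^{-\beta},\qquad
\P(Z\text{ is bad})\le\Lambda^{-\delta}
\]
for all integers $t\ge\Lambda$ and all $0<p\le1-\Lambda^{-1}$. Then $\X$
$R$-embeds in $\Y$ with positive probability.
\end{corollary}

\begin{proof}
Take $\rho=2R$, so that every matching is an $R$-embedding, and take
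$L_0=\lceil\log_2\Lambda\rceil$. Then \eqref{e:index} holds. Splitting the range
of $S(Z)$ dyadically gives
\[
\E\big[S(Z)^{-m};\,Z\text{ is bad}\big]
\le2^m\Lambda^{-\delta}+\sum_{i\ge1}2^{(i+1)m}\,2^{-i(m+1)}\Lambda^{-\beta}
=2^m(\Lambda^{-\delta}+\Lambda^{-\beta}),
\]
which is at most $L_0^{-301}$ for large $\Lambda$.
\end{proof}

\subsection{Proof Outline}

At each level $j$ we list certain words as \emph{defects}. A word is
\emph{$j$-good} if it contains no defect of level $j$ and has no defects of
lower levels near its ends. We prove two things by induction. First, any two
$j$-good words of nearly equal length match. Second, defects are rare, in a
sense that takes account of their embedding probabilities. This is expressed by
a bound on one number $p_j$ for each sequence.

In passing from level $j$ to level $j+1$, one sequence is \emph{active} and the
other is \emph{passive}, and the roles alternate. On the active side we forgive
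defects that are sparse and not too difficult. On the passive side we forgive
nothing. We also forbid every $j$-good word that fails to match some word of
about its length in which only forgivable defects occur. The first inductive
claim is then nearly a matter of definition.

For the second claim, consider a word with some defects in its interior and long
margins free of defects. The margins can be stretched, so the defects can be
tried against many disjoint parts of a random word. If the defects are
forgivable, all the trials fail with such small probability that we can take a
union bound over the defects. Hence the newly forbidden words are rare. For
arbitrary defects, the same trials raise a small embedding probability by a
power of the scale. Once raised to the power $m$, this gain outweighs the number
of places at which a defect can occur.

\subsubsection{Parameters}

The scales are $L_j=L_0^{10^j}$. In the passage from level $j$ to level $j+1$ we
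write $L=L_j$. Defects of level $j$ have length at most $L$, shifts have size at
most $L^6$, margins have length $L^8$, and the next scale is $L^{10}$. We always
assume that $L_0$, and hence every $L_j$, exceeds $\rho$ and a large absolute
constant. From Section~\ref{s:prelim} on, $C$ denotes an absolute constant that
may change from line to line.

\subsection{Organization of the paper}

Section~\ref{s:app} deduces Theorems~\ref{t:embed}--\ref{t:compatible} from
Theorem~\ref{t:general}. Section~\ref{s:prelim} defines the defects.
Section~\ref{s:recursive} states the two recursive estimates and shows that they
imply Theorem~\ref{t:general}. The shifts are constructed in
Section~\ref{s:shifts}, and the two estimates are proved in
Sections~\ref{s:moment} and~\ref{s:good}.

\section{Applications to Embeddings, Rough Isometries and Compatibility}\label{s:app}

In this section $\rho=1$, and $L_0>6$ is a fixed integer for which
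Theorem~\ref{t:general} holds. Condition \eqref{e:index} is trivial for
alphabets of two or three letters. The events to which we apply ergodicity are
measurable: once the starting points are fixed, K\"onig's lemma reduces each of
them to countably many conditions on finite words.

\subsection{Lipschitz Embeddings}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
Take the bits $X_1,X_2,\ldots$ as the $\X$-letters, and declare both letters
good. Cut $Y_1,Y_2,\ldots$ into chunks of $K$ bits. Label a chunk $\star$ if it
contains $0101$ as a subsequence, and otherwise label it by its first bit. These
labels are the $\Y$-letters, and only $\star$ is good. Relate each bit to itself
and to $\star$. The two bad letters have embedding probability $\frac12$, and
their total probability tends to $0$ as $K\to\infty$. So \eqref{e:moment} holds
for large $K$, and the two sequences match with positive probability.

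A chunk labelled $\star$ contains every binary word of length at most two as a
subsequence. Hence in every step the $\X$-word, which is nonempty, is a
subsequence of the corresponding stretch of at most $2K$ bits of $Y$. This gives
an increasing $\phi:\N\to\N$ with $X_i=Y_{\phi(i)}$, with $\phi(1)\le2K$, and
with increments at most $4K$.

The same argument applies independently to $X_0,X_{-1},\ldots$ and
$Y_0,Y_{-1},\ldots$. So for $M\ge4K$ an embedding of the two-sided sequences
exists with positive probability. This event is invariant under shifting both
sequences, so by ergodicity it has probability one.
\end{proof}

\subsection{Rough Isometry}

\begin{proof}[Proof of Theorem~\ref{t:poisson}]
After rescaling, the processes $\Pi,\Pi'$ have intensity one. Let
$A,A'\subset\Z$ be the sets of integer parts of their points. Given
$0\in A\cap A'$, the gaps of $A$ and of $A'$ to the right and to the left of $0$
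form four independent i.i.d.\ sequences with $\P(\text{gap}>t)=e^{-t}$. Take the
gaps as letters, each being its own index, so that \eqref{e:index} holds. Call a
gap good if it is at most $K$, and relate two gaps if their ratio lies in
$[1/K,K]$. Since $t$ is related to $\lceil t/K\rceil$, we have
$S(t)\ge\frac12e^{-t/K}$. The left side of \eqref{e:moment} is therefore at most
$2^m\sum_{t>K}e^{1-t+mt/K}$, and \eqref{e:moment} holds for large $K$.

Thus with positive probability there are increasing sequences
$(a_i)_{i\in\Z}$ in $A$ and $(a'_i)_{i\in\Z}$ in $A'$ such that, for every $i$,
the gaps of $A$ in $[a_i,a_{i+1}]$ and those of $A'$ in $[a'_i,a'_{i+1}]$ form a
step. By ergodicity such sequences exist almost surely. Inspecting the two types
of step, we see that
\[
\frac1{2K}\le\frac{a'_{i+1}-a'_i}{a_{i+1}-a_i}\le2K,
\]
that $\Pi\cap[a_i,a_{i+1})\subset[a_i,a_i+2K)$, and that the same inclusion
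holds for $\Pi'$ and $a'_i$. Send every point of $\Pi\cap[a_i,a_{i+1})$ to the
first point of $\Pi'$ in $[a'_i,a'_i+1)$. This map is nondecreasing, and it is a
$(2K,4K^2+1,2K)$-rough isometry.
\end{proof}

\subsection{Compatible Sequences}

\begin{proof}[Proof of Theorem~\ref{t:compatible}]
Let $0$ be good and $1$ be bad, and relate two bits unless both are $1$. The
left side of \eqref{e:moment} equals $q(1-q)^{-m}$, so for small $q$ the
sequences match with positive probability. In each step of type (b), delete one
zero from the longer word. The remaining sequences are related letter by letter.
\end{proof}

\section{Preliminaries}\label{s:prelim}

The \emph{positions} of a word $x$ are the integers $0,\ldots,|x|$. The
\emph{segment} between positions $a\le b$ is $x(a,b]=x_{a+1}\cdots x_b$. The
side $\X$ is \emph{active} at even levels and \emph{passive} at odd levels, and
the opposite holds for $\Y$. All the definitions below are made for both sides.

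\subsection{Recursive Construction of Defects}

The \emph{$0$-defects} are the bad letters. Suppose that for each $i\le j$ we
have defined the $i$-defects, which are nonempty words of length at most $L_i$.

\begin{definition}
A word is \emph{$j$-free} if none of its segments is a $j$-defect. A position
$t$ of $x$ is a \emph{$j$-cut} if, for every $i<j$, the $L_i^8$ letters before
$t$ form an $i$-free word, and so do the $L_i^8$ letters after $t$. (Near an end
of $x$ we take as many letters as there are.) A word is \emph{$j$-clean} if its
two end positions are $j$-cuts. It is \emph{$j$-good} if it is $j$-clean and
$j$-free.
\end{definition}

Every position is a $0$-cut. Note that $(j+1)$-cuts and $(j+1)$-clean words are
already defined at this stage.

\begin{definition}
For $j\ge1$, a \emph{$j$-block} is a $j$-clean word of the form $udv$, where $d$
is a $j$-defect and neither $u$ nor $v$ has a $(j-1)$-free segment of length
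$3L_{j-1}^8$. A $0$-block is a bad letter. The \emph{weight} of a word $z$ is
\[
w_j(z)=\begin{cases}
64\,e^{2|z|/L_j}/S(z)&\text{if $z$ is a $j$-block},\\
2&\text{if $z$ is a $j$-defect but not a $j$-block},\\
0&\text{otherwise},
\end{cases}
\]
where $1/0=\infty$. We let $W_j(x)$ be the maximum of $\prod_iw_j(z_i)$ over all
collections of disjoint segments $z_i$ of $x$ of positive weight. The empty
collection contributes $1$.
\end{definition}

\begin{definition}
A word $x$ is \emph{$j$-tame} if it is $(j+1)$-clean,
$L_j^8\le|x|\le L_{j+1}/2$, $W_j(x)\le L_j$, and all its letters have index at
most $2^{L_j}$. A word $y$ is \emph{$j$-poor} if it is $j$-good but fails to
match some $j$-tame word $x$ of the other side with
$\big||x|-|y|\big|\le L_j^6$.
\end{definition}

\begin{definition}\label{d:defect}
A word $x$ of length at most $L_{j+1}$ is a \emph{$(j+1)$-defect} if at least
one of the following holds.
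\begin{enumerate}
\item[(i)] Its side is active at level $j$ and $W_j(x)>L_j$, or its side is
passive at level $j$ and $W_j(x)>1$.
\item[(ii)] It has a letter of index greater than $2^{L_j}$.
\item[(iii)] It is $j$-poor.
\end{enumerate}
\end{definition}

This completes the recursion. All these notions are deterministic properties of
a word, and none depends on what surrounds the word.

\begin{observation}\label{o:basic}
The following are immediate from the definitions.
\begin{enumerate}
\item[(a)] A segment of a $j$-free word is $j$-free. The segment between two
$j$-cuts is $j$-clean.
\item[(b)] A word is $(j+1)$-clean if and only if it is $j$-clean and its first
$L_j^8$ letters and its last $L_j^8$ letters both form $j$-free words.
\item[(c)] Every $j$-defect has weight at least $2$, and $W_j(x)=1$ if and only
if $x$ is $j$-free. In particular, on the side that is passive at level $j$,
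every $(j+1)$-good word is $j$-good.
\end{enumerate}
\end{observation}

\subsection{Cuts and Decompositions}

\begin{lemma}\label{l:cut}
Let $x$ be any word.
\begin{enumerate}
\item[(a)] If $x(a,b]$ is $j$-free and $b-a\ge L_j/10$, then $[a,b]$ contains a
$j$-cut of $x$.
\item[(b)] If $x(a,a+3L_j^8]$ is $j$-free, then $[a+L_j^8,a+2L_j^8]$ contains a
$(j+1)$-cut of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for $j=0$. Assume it at level $j$, and put $L=L_j$. In the
situation of (b), the interval $[a+L^8,a+2L^8]$ contains a $j$-cut. This cut has
$j$-free segments of length $L^8$ on both sides, so it is a $(j+1)$-cut.

Now take a $(j+1)$-free segment of length at least $L^{10}/10$. Its first $L^9$
letters form a word with $W_j\le L$, and so contain at most $\log_2L$ disjoint
$j$-defects. They also contain $\lfloor L/3\rfloor>\log_2L$ disjoint segments of
length $3L^8$. One of these is $j$-free, and (b) gives (a) at level $j+1$.
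\end{proof}

\begin{lemma}\label{l:parse}
Every $(j+1)$-clean word can be written as
\begin{equation}\label{e:parse}
x=g_0\,b_1\,g_1\cdots b_r\,g_r,\qquad r\ge0,
\end{equation}
where the $b_i$ are $j$-blocks and the $g_i$ are $j$-good, possibly empty. If
$r\ge1$, then $g_0$ and $g_r$ have length at least $L_j^8-2L_j$.
\end{lemma}

\begin{proof}
Put $L=L_j$. We move from left to right through $j$-cuts of $x$, starting at
$t=0$. If $x(t,|x|]$ is $j$-free, it is the last $g_i$ and we stop. Otherwise
choose a $j$-defect $x(a,b]$ with $a\ge t$ and $b$ minimal. Let $t^-$ be the
last $j$-cut that is at most $a$, and let $t^+$ be the first that is at least
$b$. By the minimality of $b$, the word $x(t,t^-]$ is $j$-good. The word
$x(t^-,t^+]$ is a $j$-block. This is clear for $j=0$. For $j\ge1$, a
$(j-1)$-free segment of length $3L_{j-1}^8$ in $x(t^-,a]$ or $x(b,t^+]$ would
have a $j$-cut in its interior by Lemma~\ref{l:cut}(b), contrary to the choice
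of $t^\pm$. We append these two words to the decomposition and continue from
$t^+$.

The first $L^8$ letters of $x$ are $j$-free. So every $j$-defect $x(a,b]$ has
$a>L^8-L$, and by Lemma~\ref{l:cut}(a) there is a $j$-cut in $[L^8-2L,L^8-L]$.
Hence $|g_0|\ge L^8-2L$. The same reasoning at the right end applies to $g_r$.
\end{proof}

\section{Recursive estimates}\label{s:recursive}

For the side $\X$ put
\[
p_j=\sum_{n\ge1}\E\big[w_j(X_{[n]})^m\big],
\]
and define $p_j$ for the side $\Y$ in the same way. The two estimates at level
$j$ are as follows.

\begin{enumerate}
\item[I.] \emph{Good words match.} If $x$ and $y$ are $j$-good words of opposite
sides and $\big||x|-|y|\big|\le\min(|x|,|y|)/L_j$, then they match.
\item[II.] \emph{Moment estimate.} We have $p_j\le L_j^{-11}$ on the side that
is active at level $j$, and $p_j\le L_j^{-300}$ on the side that is passive.
\end{enumerate}

\begin{theorem}[Recursive Theorem]\label{t:recursive}
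Assume \eqref{e:index}. If I and II hold at levels $0,\ldots,j$, then they hold
at level $j+1$.
\end{theorem}

We first record what II says about random words. Here and below, a statement
made for one side also holds for the other.

\begin{lemma}\label{l:basic}
Suppose that II holds at levels $0,\ldots,j$. Then
\begin{enumerate}
\item[(a)] $\P(X_{[n]}\text{ is not $j$-free})\le np_j$ and
$\E[W_j(X_{[n]})^m]\le e^{n/L_{j+1}}$ for every $n$;
\item[(b)] $\P(X_{[n]}\text{ is $j$-good})\ge1-3/L_0\ge\frac12$ for every
$n\le2L_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound is a union bound over the starting point and the length of a
defect. For the second, bound the maximum that defines $W_j^m$ by the sum over
all collections. Disjoint segments are independent, and a collection is
specified by choosing, at each of the $n$ starting points, either nothing or a
length. So the expectation is at most $(1+p_j)^n\le e^{n/L_{j+1}}$.

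By the first bound, applied at each level up to $j$, the probability that
$X_{[n]}$ is not $j$-good is at most
\[
2L_{j+1}p_j+2\sum_{i<j}L_i^8p_i\le2L_j^{-1}+2\sum_{i\ge0}L_i^{-3}\le3/L_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
A $0$-good word is a word of good letters. Take two of them, of lengths $n$ and
$n+d$ with $d\le n/L_0$. Since $d\rho\le n$, they are matched by $d$ steps of
type (b) and $n-d\rho$ steps of type (a). This is I at level $0$. By
\eqref{e:moment}, $p_0\le100^mL_0^{-301}\le L_0^{-300}$ on both sides, which
gives II at level $0$. By Theorem~\ref{t:recursive}, I and II hold at every
level.

By Lemma~\ref{l:basic}(b), for each $j$ the words $X_{[L_j]}$ and $Y_{[L_j]}$
are both $j$-good with probability at least $1-6/L_0$. Hence, with at least that
probability, this happens for infinitely many $j$. On that event, I provides
arbitrarily long sequences of steps that start at the beginning of $\X$ and
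$\Y$. A step has only three possible pairs of lengths, so K\"onig's lemma gives
an infinite sequence of steps. Thus $\X\emb\Y$.
\end{proof}

It remains to prove Theorem~\ref{t:recursive}. From now on we assume I and II at
levels $0,\ldots,j$ and write $L=L_j$.

\section{Construction of the shifts}\label{s:shifts}

Let $x$ be a $(j+1)$-clean $\X$-word with a decomposition \eqref{e:parse}, and put
\[
\ell=\sum_{i=1}^r|b_i|,\qquad\sigma=\prod_{i=1}^rS(b_i).
\]
The $b_i$ are disjoint $j$-blocks in $x$, so
\begin{equation}\label{e:W}
W_j(x)\ge64^r\,e^{2\ell/L}/\sigma .
\end{equation}

For the rest of this section suppose that $r\ge1$, and let
$\big|n-|x|\big|\le L^6$. For each integer $0\le h<L^6$ write
\[
Y_{[n]}=\gamma_0^h\,\beta_1^h\,\gamma_1^h\cdots\beta_r^h\,\gamma_r^h ,
\]
where $\beta_i^h$ occupies the places that $b_i$ occupies in $x$, shifted by $h$
to the right. For fixed $h$, these $2r+1$ words are independent. Let $B_h$ be
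the event that $b_i\emb\beta_i^h$ for every $i$, so that $\P(B_h)=\sigma$. Let
$U\subset\Z$ be the set of places within distance $L$ of a place occupied in $x$
by some $b_i$. Since $g_0$ and $g_r$ are long, $U+h\subset\{1,\ldots,n\}$.

\begin{lemma}\label{l:shift}
\begin{enumerate}
\item[(a)] If $B_h$ holds and $\gamma_0^h,\ldots,\gamma_r^h$ are all $j$-good,
then $x\emb Y_{[n]}$.
\item[(b)] There is a set $\ch$ of $N\ge L^4\,4^{-r}e^{-\ell/L}$ shifts,
depending only on $U$, such that the sets $U+h$, $h\in\ch$, are pairwise
disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<i<r$ the words $g_i$ and $\gamma_i^h$ have the same length. For $i=0$
and $i=r$ their lengths differ by at most $2L^6$ and are both at least
$L^8-2L-2L^6\ge2L^7$. So $g_i\emb\gamma_i^h$ for every $i$, by I. Now
concatenate.

(b) Choose the shifts greedily. Choosing $h$ rules out only $h+(U-U)$, which has
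at most $|U|^2$ elements, so we obtain $N\ge L^6/|U|^2$ shifts. A sum of numbers
that are all at least $2$ is at most their product, and $2+t\le2e^{t/2}$. Hence
\[
|U|\le L\sum_{i=1}^r\Big(2+\frac{|b_i|}L\Big)\le L\,2^re^{\ell/(2L)} .\qedhere
\]
\end{proof}

\section{Moment estimate}\label{s:moment}

We use the shifts twice, first for tame words and then for blocks.

\subsection{Poor words are rare}

\begin{lemma}\label{l:poor}
For every $n$, $\P(Y_{[n]}\text{ is $j$-poor})\le e^{-L^2}$.
\end{lemma}

\begin{proof}
Let $x$ be $j$-tame with $\big|n-|x|\big|\le L^6$, and decompose it as in
\eqref{e:parse}. If $r=0$, then $x$ is $j$-good and has length at least $L^8$,
so by I it matches every $j$-good word of length $n$.

Suppose that $r\ge1$. Let $E_h$ be the event that $B_h$ holds and that each of
the following $r+1$ words is $j$-clean: the last $L$ letters of $\gamma_0^h$,
the words $\gamma_1^h,\ldots,\gamma_{r-1}^h$, and the first $L$ letters of
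$\gamma_r^h$. Whether a word is $j$-clean depends only on its first $L$ and last
$L$ letters. This has two consequences.
\begin{itemize}
\item If $Y_{[n]}$ is $j$-good and $E_h$ holds, then every $\gamma_i^h$ is
$j$-good, and so $x\emb Y_{[n]}$ by Lemma~\ref{l:shift}(a).
\item The event $E_h$ depends only on the letters in $U+h$, so the events $E_h$,
$h\in\ch$, are independent.
\end{itemize}
By Lemma~\ref{l:basic}(b), $\P(E_h)\ge2^{-r-1}\sigma$. By
Lemma~\ref{l:shift}(b) and \eqref{e:W},
\[
N\,2^{-r-1}\sigma\ge\tfrac12L^4\,8^{-r}e^{-\ell/L}\sigma\ge L^4/W_j(x)\ge L^3 .
\]
So the probability that no $E_h$ with $h\in\ch$ occurs is at most $e^{-L^3}$.

This last event depends on $x$ only through the blocks $b_i$ and their
locations. To specify these, list for each of the $\ell$ places covered by the
blocks its location, its letter, and whether a block starts there. Since $x$ is
tame, there are at most $2^{L+1}L^{10}$ choices for each entry, and
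$\ell\le\frac12L\log L$ by \eqref{e:W}. The number of lists is therefore at most
\[
(1+2^{L+1}L^{10})^{\frac12L\log L}\le e^{L^2\log L}.
\]
A union bound shows that $Y_{[n]}$ is $j$-poor with probability at most
$e^{L^2\log L-L^3}\le e^{-L^2}$.
\end{proof}

\subsection{The weight of a block}

\begin{lemma}\label{l:weight}
Every $(j+1)$-block $x$ satisfies
\[
w_{j+1}(x)\le C\,e^{-|x|/L_{j+1}}\Big(W_j(x)^{1/2}+L^{-4}\,W_j(x)\Big).
\]
\end{lemma}

\begin{proof}
Decompose $x$ as in \eqref{e:parse}. By \eqref{e:W} we may assume that
$\sigma>0$. We also have $x=udv$, where $|d|\le L^{10}$ and $u,v$ have no
$j$-free segment of length $3L^8$. The words $g_i$ are $j$-free, and at most one
of them meets both $u$ and $v$. So they meet $u$ and $v$ in at most $r+2$ pieces
altogether, each shorter than $3L^8$. It follows that
\[
|g_i|\le L^{10}+6L^8\quad\text{for every $i$},\qquad
|x|\le\ell+L^{10}+3L^8(r+2).
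\]
The second inequality gives
\begin{equation}\label{e:length}
e^{3|x|/L_{j+1}}\le e^4\,2^re^{\ell/L}.
\end{equation}

We claim that
\begin{equation}\label{e:S}
\frac1{S(x)}\le4^{r+1}\Big(1+\frac{4^re^{\ell/L}}{L^4\sigma}\Big).
\end{equation}
If $r=0$, then $x$ is $j$-good, and $S(x)\ge\frac12$ by I and
Lemma~\ref{l:basic}(b). If $r\ge1$, use the shifts with $n=|x|$. Let $Z$ be the
number of $h\in\ch$ for which $B_h$ holds and every $\gamma_i^h$ is $j$-good.
Each $\gamma_i^h$ has length at most $2L^{10}$, so
$\E Z\ge2^{-r-1}N\sigma$ by Lemma~\ref{l:basic}(b). Also
$Z\le\sum_{h\in\ch}1_{B_h}$, and the events $B_h$, $h\in\ch$, are independent,
so $\E Z^2\le N\sigma+(N\sigma)^2$. By Lemma~\ref{l:shift}(a) and the
Cauchy--Schwarz inequality,
\[
S(x)\ge\P(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge4^{-r-1}\frac{N\sigma}{1+N\sigma}.
\]
Together with Lemma~\ref{l:shift}(b), this proves \eqref{e:S}.

Multiplying \eqref{e:length} by \eqref{e:S}, we get
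\[
e^{|x|/L_{j+1}}\,w_{j+1}(x)=\frac{64\,e^{3|x|/L_{j+1}}}{S(x)}
\le C\Big(8^re^{\ell/L}+L^{-4}\,\frac{32^re^{2\ell/L}}{\sigma}\Big).
\]
By \eqref{e:W}, the two terms in the bracket are at most $W_j(x)^{1/2}$ and
$L^{-4}W_j(x)$ respectively.
\end{proof}

\subsection{Proof of estimate II at level $j+1$}

Fix a side, say $\X$, which may be active or passive at level $j$. Put
\[
Q=\sum_{n\le L^{10}}\P\big(X_{[n]}\text{ is a $(j+1)$-defect}\big).
\]
For each $n\le L^{10}$, condition (ii) of Definition~\ref{d:defect} has
probability at most $L^{10}2^{-L}$ by \eqref{e:index}, and condition (iii) has
probability at most $e^{-L^2}$ by Lemma~\ref{l:poor}. For condition (i) we use
Lemma~\ref{l:basic}(a). On the active side its probability is at most $eL^{-m}$,
by Markov's inequality. On the passive side it is at most $np_j\le L^{-290}$.
Hence
\begin{equation}\label{e:Q}
Q\le3L^{10-m}\quad\text{on the active side},\qquad
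Q\le2L^{-280}\quad\text{on the passive side}.
\end{equation}

The defects that are not blocks contribute at most $2^mQ$ to $p_{j+1}$. A
$(j+1)$-block contains a $(j+1)$-defect, so $X_{[n]}$ is a $(j+1)$-block with
probability at most $nQ$. By Lemma~\ref{l:weight}, the Cauchy--Schwarz
inequality and Lemma~\ref{l:basic}(a),
\[
\E\big[w_{j+1}(X_{[n]})^m;\,X_{[n]}\text{ is a $(j+1)$-block}\big]
\le C\,e^{-(m-1)n/L^{10}}\big((nQ)^{1/2}+L^{-4m}\big).
\]
Summing over $n\ge1$ gives
\[
p_{j+1}\le CL^{15}\big(Q^{1/2}+L^{-4m}\big).
\]
Now apply \eqref{e:Q} with $m=10^4$. The side that is active at level $j$ is
passive at level $j+1$, and it has
$p_{j+1}\le CL^{-4980}\le L^{-3000}=L_{j+1}^{-300}$. The other side becomes
active, and it has $p_{j+1}\le CL^{-125}\le L^{-110}=L_{j+1}^{-11}$. This is II
at level $j+1$.\qed

\section{Good words match}\label{s:good}

We finish by proving I at level $j+1$. Let $x$ and $y$ be $(j+1)$-good words
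with $\big||x|-|y|\big|\le\min(|x|,|y|)/L^{10}$. By symmetry we may assume that
$x$ belongs to the side that is active at level $j$. Then $y$ is $j$-good, by
Observation~\ref{o:basic}(c). If $|x|<L^8$, then $|x|=|y|$, and $x$ is also
$j$-good by Observation~\ref{o:basic}(b). In that case $x\emb y$ by I at level
$j$.

Suppose that $|x|\ge L^8$. As long as the remaining part of $x$ is longer than
$L^{10}/2$, cut it at a $(j+1)$-cut of $x$ whose distance from the left end of
that part lies between $L^{10}/8$ and $L^{10}/4$. Such a cut exists by
Lemma~\ref{l:cut}(a). We obtain $(j+1)$-cuts $0=t_0<t_1<\cdots<t_k=|x|$, and
each piece $x^i=x(t_{i-1},t_i]$ has length between $L^8$ and $L^{10}/2$. The
piece $x^i$ is $(j+1)$-clean and is not a $(j+1)$-defect, so it is $j$-tame.

Put $t'_0=0$ and $t'_k=|y|$. For $0<i<k$, use Lemma~\ref{l:cut}(a) to choose a
$j$-cut $t'_i$ of $y$ within distance $L$ of $t_i|y|/|x|$. The pieces
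$y^i=y(t'_{i-1},t'_i]$ are $j$-good, and
\[
\big||y^i|-|x^i|\big|\le2L+|x^i|/L^{10}\le L^6 .
\]
In particular $|y^i|\le L^{10}$. If $y^i$ did not match $x^i$, it would be
$j$-poor and hence a $(j+1)$-defect, whereas $y$ is $(j+1)$-free. So
$x^i\emb y^i$ for every $i$, and therefore $x\emb y$.

This proves I at level $j+1$, and completes the proof of
Theorem~\ref{t:recursive}.\qed

\end{document}
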